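\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\roi}{\mathcal O}
\newcommand{\To}{\longrightarrow}
\newcommand{\sm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
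\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Counterexamples to Geller's conjecture\\ on $K_2$ of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geller's conjecture asserts that a one-dimensional, reduced, Noetherian local ring is regular if its $K_2$ injects into the $K_2$ of its ring of fractions. Using pro cdh-descent, we disprove it by an explicit Gorenstein local domain, essentially of finite type over $\Q$. We also show that it holds for the reduced curves over a field of characteristic zero exactly when the field is algebraic over $\Q$, and that it fails in mixed characteristic.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to show that the injectivity of $K_2(A)\to K_2(\Frac A)$, which holds for every discrete valuation ring $A$ \cite{DennisStein}, does not characterise regularity in dimension one. This disproves a conjecture of S.~Geller from 1986 \cite{Geller}.

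We recall the conjecture in the form given by M.~Morrow \cite{Morrow_one_dim}. Geller was concerned with integral domains, and our main example is a domain.
\begin{quote}
{\bf Geller's conjecture:} If $A$ is a one-dimensional, reduced, Noetherian local ring for which $K_2(A)\to K_2(\Frac A)$ is injective, then $A$ is regular.
\end{quote}
To describe the example, let $k$ be a field of characteristic zero, and let $(\lambda_{ij})_{0\le i,j\le7}$ be a skew-symmetric matrix over $k$ whose $28$ entries above the diagonal are algebraically independent over $\Q$. Put
\[L:=k[z]/(z^{16}-2),\qquad v_i:=z^i+\sum_{j=0}^7\lambda_{ij}z^{15-j}\in L\qquad(0\le i\le 7).\]

\begin{theorem}[Failure of Geller's conjecture; see Thm.~\ref{theorem_sixteen}]\label{theorem_intro_main}
Let $A$ be the localisation of the graded ring $k[v_0t,\dots,v_7t]\subseteq L[t]$ at its homogeneous maximal ideal. Then $A$ is a one-dimensional, reduced, Gorenstein local ring which is not regular, and
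\[K_2(A)\To K_2(\Frac A)\]
is injective in each of the following cases:
\begin{enumerate}
\item $k=\Q(\lambda_{ij})$; here $A$ is a domain, essentially of finite type over $\Q$.
\item $k$ is algebraically closed, e.g., $k=\mathbb C$; here $A$ is the local ring of a union of sixteen lines through the origin of $\mathbb A^8_k$.
\end{enumerate}
\end{theorem}

Some transcendence in the ground field is unavoidable. A second, much larger, construction needs only one transcendental element, and so determines the fields of characteristic zero over which the conjecture is true:

\begin{theorem}[Geller's conjecture over a field; see Thm.~\ref{theorem_fields}]\label{theorem_intro_fields}
Let $k$ be a field of characteristic zero. Then Geller's conjecture holds for the local rings at all closed points of all reduced $k$-curves if and only if $k$ is algebraic over $\Q$.
\end{theorem}

We next place these theorems among earlier results. The conjecture has long been known for seminormal rings of equal characteristic; see the discussion in \cite{Morrow_one_dim}. In characteristic zero, A.~Krishna \cite{Krishna} reduced it to a statement about Artinian rings and related it to R.~Berger's conjecture \cite{Berger, CGW} that a singular $k$-curve has torsion in $\Omega^1_{A/k}$. Morrow proved Geller's conjecture for $\F_p$-algebras with perfect residue field and finite normalisation, and showed that at a singular point of a curve in characteristic zero some map $K_n(A)\to K_n(\Frac A)$, with $n\ge3$, has a non-zero kernel \cite[Thms.~0.3 \& 0.4]{Morrow_one_dim}.

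Berger's conjecture was recently disproved by Y.~Gao \cite{Gao}, but this does not decide Geller's: for an individual ring, neither failure implies the other. Indeed, Gao's examples exist over $\Q$, where Geller's conjecture is true, while for the ring of Theorem \ref{theorem_intro_main} the module $\Omega^1_{A/k}$ does have torsion (Corollary \ref{corollary_forms}).

In mixed characteristic, Morrow showed under additional hypotheses that injectivity on $K_2$ forces the embedding dimension to be at most two \cite[Thm.~0.7]{Morrow_one_dim}. A short calculation with symbols shows that embedding dimension two does occur:

\begin{theorem}[Failure in mixed characteristic; see Thm.~\ref{theorem_mixed}]
Let $p$ be an odd prime and $A:=\Z_p+pW(\F_{p^2})$. Then $K_2(A)\to K_2(\Frac A)$ is injective, although the local domain $A$ is not regular.
\end{theorem}

Two cases are left open by this paper: domains in characteristic zero whose residue field is algebraically closed and transcendental over $\Q$, and $\F_p$-algebras with imperfect residue field.

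We finish by outlining the proofs in characteristic zero. The starting point is pro cdh-descent for $K$-theory, proved in the generality we need by Morrow \cite{Morrow_cdh} and for all Noetherian schemes by M.~Kerz, F.~Strunk, and G.~Tamme \cite{KST}. Applied to the normalisation $A\to B$, it converts the problem into one about absolute differential forms modulo exact forms on the infinitesimal neighbourhoods of the singularity. If $x,y$ are part of a minimal set of generators of the maximal ideal, then $x\,dy$ is never exact on $A$, whereas it is formally exact on $B$ relative to $k$. This is why the conjecture is true when $\Omega^1_{k/\Q}=0$.

Over $\Q$, however, $x\,dy$ also records how the branches vary with the parameters in $k$. We therefore look for a singularity with two properties: all of its relative forms of higher order are exact, and it has enough moduli to distinguish the forms $x\,dy$ from one another. The first property comes from a lemma on the projective plane over $\F_2$ (Lemma \ref{lemma_Fano}), which is reminiscent of Gleason's theorem on frame functions. The second comes, in Theorem \ref{theorem_intro_main}, from the fact that the Lagrangian subspaces $V$ of a quadratic space have $\dim\bigwedge^2V$ moduli.

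The geometric objects which we use are classical. The sixteen lines are the cone over a self-associated set of points \cite{EisenbudPopescu}, and J.~Stevens \cite{Stevens} has shown that the general such cone is not smoothable. The rings to which we specialise are filtered M\"obius algebras of lattices of subspaces; compare \cite{MaenoNumata}. The study of the lower $K$-groups of unions of lines goes back at least to L.~Roberts \cite{Roberts}.

\subsection*{Notation, etc.}
Rings are commutative with unit, and $\Frac A$ is the total ring of fractions of $A$. A $k$-curve is a finite type $k$-scheme of pure dimension one. For a $\Q$-algebra $R$ we write $\Omega^1_R:=\Omega^1_{R/\Q}$, and for an ideal $N\subseteq R$ we write $\Omega^1_{R,N}:=\Ker(\Omega^1_R\to\Omega^1_{R/N})$. If $V$ is a subspace of a $k$-algebra, then $V^j$ denotes the span of the products of $j$ elements of $V$, with $V^0:=k$. Pro abelian groups are denoted $\{G_r\}_r$.

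\section{Review of pro descent and of nilpotent $K_2$}

\subsection{Pro descent for the normalisation}
Let $A$ be a one-dimensional, reduced, excellent local $\Q$-algebra with maximal ideal $\m$. Let $B$ be its normalisation and $\M$ the Jacobson radical of $B$.

\begin{theorem}[Krishna, Morrow]\label{theorem_MV}
With this notation:
\begin{enumerate}
\item There is a long exact sequence of pro abelian groups
\[\cdots\To K_n(A)\To K_n(B)\oplus\{K_n(A/\m^r)\}_r\To\{K_n(B/\M^r)\}_r\To\cdots\]
\item If $B\to B/\M$ has a ring-theoretic section, then this sequence breaks into short exact sequences in the degrees $n\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is \cite[Thm.~3.7]{Morrow_cdh} for the abstract blow-up square formed by $\Spec B\to\Spec A$ and the closed point, since the chains of ideals $\m^rB$ and $\M^r$ are cofinal. Part (ii) is \cite[Thm.~0.1]{Morrow_one_dim}, which extends \cite[Thm.~3.6]{Krishna}.
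\end{proof}

In particular, the canonical map
\begin{equation}\label{eqn_kernels}
\Ker\big(K_2(A)\to K_2(B)\big)\To\big\{\Ker\big(K_2(A/\m^r)\to K_2(B/\M^r)\big)\big\}_r
\end{equation}
is an epimorphism of pro abelian groups, and it is an isomorphism in case (ii).

\subsection{$K_2$ of nilpotent ideals}
The right side of (\ref{eqn_kernels}) is computed by the following theorem \cite{Bloch, MaazenStienstra}, which is also a special case of \cite{Goodwillie}:

\begin{theorem}[Bloch, Maazen--Stienstra]\label{theorem_Bloch}
Let $R$ be a $\Q$-algebra and $N\subseteq R$ a nilpotent ideal such that $R\to R/N$ has a section. Then $K_2(R)=K_2(R/N)\oplus K_2(R,N)$, and there is an isomorphism $K_2(R,N)\cong\Omega^1_{R,N}/dN$ which is natural in the pair $(R,N)$.
\end{theorem}

The positive half of Theorem \ref{theorem_intro_fields} follows at once. The argument is the one used by Morrow for perfect residue fields of finite characteristic, and we claim no novelty for it.

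\begin{proposition}\label{proposition_algebraic}
Let $k$ be an algebraic extension of $\Q$, and $A$ the local ring at a singular point of a reduced $k$-curve. Then $K_2(A)\to K_2(\Frac A)$ is not injective.
\end{proposition}
\begin{proof}
All residue fields of $A$ and $B$ at maximal ideals are algebraic over $\Q$, so their absolute differentials vanish. The ring $B/\M^r$ is a product of truncated polynomial rings over such fields; hence all of its one-forms are exact, and $K_2(B/\M^r,\M/\M^r)=0$. So the right side of (\ref{eqn_kernels}) contains
\[\{K_2(A/\m^r,\m/\m^r)\}_r\cong\{\Omega^1_{A/\m^r}/d(A/\m^r)\}_r.\]
The transition maps of this system are surjective, and its term for $r=2$ is $\bigwedge^2(\m/\m^2)$, which is non-zero since $A$ is singular. Thus the right side of (\ref{eqn_kernels}) is non-zero, and so is the left side.
\end{proof}

\section{A criterion for injectivity on $K_2$}
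In this section we isolate a class of curve singularities whose non-exact differential forms are as few as possible, and we reduce injectivity on $K_2$ for them to a calculation in $\Omega^1_k$. Throughout, $k$ is a field of characteristic zero.

\subsection{Exact subspaces}

\begin{definition}
A finite-dimensional subspace $V$ of a $k$-algebra will be called {\em exact} if the following map is surjective:
\[\Sym^3V\To V^2\otimes_kV,\qquad uvw\mapsto uv\otimes w+uw\otimes v+vw\otimes u.\]
\end{definition}

All our exact subspaces will be derived from the next lemma, in which $\sm{\ }$ denotes the $\F_2$-linear span.

\begin{lemma}\label{lemma_Fano}
Let $E$ be a finite-dimensional $\F_2$-vector space, and let $(y_a)_{a\in E}$ be elements of a $k$-algebra such that the product $y_ay_b$ depends only on the subspace $\sm{a,b}\subseteq E$. Then the $k$-span $V$ of the $y_a$ is exact.
\end{lemma}
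\begin{proof}
Let $C$ be the cokernel of $\Sym^3V\to V^2\otimes_kV$. For a subspace $H=\sm{a,b}$ of dimension $\le2$ and $c\in E$, let $\theta(H,c)\in C$ be the class of $y_ay_b\otimes y_c$. These classes span $C$, and for all $a,b,c\in E$ they satisfy
\begin{equation}\label{eqn_triple}
\theta(\sm{a,b},c)+\theta(\sm{a,c},b)+\theta(\sm{b,c},a)=0.
\end{equation}
We show that $\theta(H,c)=0$, distinguishing cases by the dimension of $M:=H+\sm c$.

Suppose that $M=\sm a$, possibly with $a=0$. Applying (\ref{eqn_triple}) to the triples $(a,a,a)$, $(a,a,0)$, and $(a,0,0)$ shows in turn that $\theta(M,a)$, $\theta(M,0)$, and $\theta(0,a)$ vanish.

Suppose that $\dim M=2$, and let $a,b$ be any basis of $M$. The triples $(a,a,b)$ and $(0,a,b)$ give
\[\theta(\sm a,b)=-2\theta(M,a),\qquad\theta(M,0)=2\theta(M,a)+2\theta(M,b).\]
By the second equation, $\theta(M,a)$ takes the same value for the three non-zero elements $a\in M$. The triple $(a,b,a+b)$ shows that this value is zero. The two equations then show that the remaining classes vanish.

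Finally suppose that $\dim M=3$. For any basis $a,b,c$ of $M$, comparing the triples $(a,b,c)$ and $(a,a+b,c)$ gives
\begin{equation}\label{eqn_move}
\theta(\sm{a,c},b)-\theta(\sm{a,c},a+b)=\theta(\sm{a+b,c},a)-\theta(\sm{b,c},a).
\end{equation}
Fix a two-dimensional subspace $H\subset M$ and a non-zero element $a\in H$, and put $D(b):=\theta(H,b)-\theta(H,a+b)$ for $b\in M\setminus H$. The right side of (\ref{eqn_move}) does not change when $b$ is replaced by $b+c$, and so $D(b)=D(b+c)$ for both elements $c\in H\setminus\sm a$. These two elements have sum $a$, whence
\[D(b)=D(a+b)=-D(b).\]
Thus $D=0$. As $a$ was arbitrary, $\theta(H,b)$ is independent of $b\in M\setminus H$; call it $\theta(H)$. Now (\ref{eqn_move}) says that $\theta(\sm{a+b,c})=\theta(\sm{b,c})$, and any two distinct two-dimensional subspaces of $M$ can be written in this way. So $\theta(H)$ is independent of $H$, and (\ref{eqn_triple}) gives $3\theta(H)=0$.
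\end{proof}

\begin{example}[M\"obius algebras]\label{example_Mobius}
Let $\Delta$ be a set of subspaces of $E$ which is closed under passing to subspaces and contains all subspaces of dimension $\le1$. Let $k^\Delta$ be the algebra of functions $\Delta\to k$. For any subspace $M\subseteq E$, let $y_M\in k^\Delta$ be the indicator function of $\{N\in\Delta:M\subseteq N\}$. Then $y_My_{M'}=y_{M+M'}$, and $y_M=0$ if $M\notin\Delta$. By triangularity, the $y_M$ with $M\in\Delta$ form a basis of $k^\Delta$.

Write $y_a:=y_{\sm a}$ for $a\in E$, so that $y_0=1$, and let $V$ be the span of these elements. They form a basis of $V$, which is exact by Lemma \ref{lemma_Fano}. The space $V^j$ has as a basis the $y_M$ with $M\in\Delta$ and $\dim M\le j$.
\end{example}

\subsection{Differential forms modulo exact forms}
For the rest of the section, let $L_0$ be a finite \'etale $\Q$-algebra and put $L:=L_0\otimes_\Q k$.

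\begin{definition}
A $k$-subalgebra $R\subseteq L[t]$ will be called {\em admissible} if it contains $t^cL[t]$ for some $c\ge2$, and if its associated graded ring for the $t$-adic filtration is $\bigoplus_{j\ge0}V^jt^j$ for an exact subspace $V\subseteq L$.
\end{definition}

Given such an $R$, put $\m:=R\cap tL[t]$, so that $R=k\oplus\m$. For $r\ge c$ write
\[R_r:=R/t^rL[t],\qquad\m_r:=\m/t^rL[t],\]
and for any $r$ write $B_r:=L[t]/(t^r)$. By {\em coordinates} on $R$ we mean elements $x_1,\dots,x_e\in\m$ whose coefficients of $t$ form a basis of $V$. Since the associated graded ring is generated in degree one, coordinates generate the $k$-algebra $R_r$, and $\m_r^j=R_r\cap t^jB_r$ for all $j$. In particular $\m/\m^2\cong V$.

The ring $R$ has finite codimension in $L[t]$, and so is of finite type over $k$. Thus $R_\m$ is a one-dimensional, reduced local ring of embedding dimension $e$. Its normalisation is the product of the rings $L'[t]_{(t)}$, where $L'$ runs over the factors of $L$.

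\begin{lemma}\label{lemma_span}
Let $R$ be admissible, with coordinates $x_1,\dots,x_e$. Then for all $r\ge c$ the $k$-vector space $\Omega^1_{R_r/k}/dR_r$ is spanned by the classes of $x_i\,dx_j$ with $i<j$.
\end{lemma}
\begin{proof}
Let $P:=\Sym V=k[X_1,\dots,X_e]$, and let $Q\subseteq P_2$ be the kernel of $\Sym^2V\to V^2$. Grade $\Omega:=\Omega^1_{P/k}$ by giving both $X_i$ and $dX_i$ degree one. We claim that
\begin{equation}\label{eqn_degree_n}
\Omega_n=dP_n+Q\,P_{n-3}\,dV\qquad\text{for all }n\ge3.
\end{equation}
For $n=3$ this is the exactness of $V$. In general, let $\iota:\Omega\to P$ be contraction with the Euler vector field, and $Z:=\Ker\iota$. Since $\iota(df)=nf$ for $f\in P_n$, we have $\Omega_n=dP_n\oplus Z_n$. By exactness of the Koszul complex, the $P$-module $Z$ is generated in degree two, and so $Z_n=P_{n-3}Z_3$. Given $\omega\in Z_3$, write $\omega=df+\eta$ with $f\in P_3$ and $\eta\in Q\,dV$. Then $3f=-\iota(\eta)\in QV$. So for any $g\in P_{n-3}$ the form
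\[g\omega=d(gf)-f\,dg+g\eta\]
belongs to the right side of (\ref{eqn_degree_n}). This proves the claim.

Now map $P$ onto $R_r$ by $X_i\mapsto x_i$, and let $\Phi^n\subseteq\Omega^1_{R_r/k}$ be the image of the forms of degree $\ge n$. The image of $Q$ lies in $R_r\cap t^3B_r=\m_r^3$. Hence (\ref{eqn_degree_n}) gives $\Phi^n\subseteq dR_r+\Phi^{n+1}$ for $n\ge3$. As $\Phi^n=0$ for $n\gg0$, it follows that $\Phi^3\subseteq dR_r$. It remains only to note that the forms $dx_i$ and $x_i\,dx_j+x_j\,dx_i$ are exact.
\end{proof}

\subsection{The criterion}
The ring $L[t]=L_0[t]\otimes_\Q k$ carries two natural derivations. One is $f\mapsto f'=\partial f/\partial t$. The other differentiates the coefficients:
\[\delta:L[t]\To L[t]\otimes_k\Omega^1_k,\qquad\delta(\mu u):=u\otimes d\mu\qquad(\mu\in k,\ u\in L_0[t]).\]
For an admissible ring $R$ we write $\m':=\{f':f\in\m\}$, a $k$-subspace of $L[t]$ which contains $t^{c-1}L[t]$.

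\begin{proposition}\label{proposition_criterion}
Let $R$ be admissible, with coordinates $x_1,\dots,x_e$. For a family $\mu=(\mu_{ij})_{i<j}$ of elements of $k$, put
\[\nabla(\mu):=\sum_{i<j}\Big(\mu_{ij}\,(x_i'\,\delta x_j-x_j'\,\delta x_i)-x_ix_j'\otimes d\mu_{ij}\Big)\in L[t]\otimes_k\Omega^1_k.\]
Suppose that $\nabla(\mu)\in\m'\otimes_k\Omega^1_k$ only when $\mu=0$. Then:
\begin{enumerate}
\item For all $r\ge c$, the maps $\Omega^1_{R_r,\m_r}/d\m_r\to\Omega^1_{B_r}/dB_r$ and $K_2(R_r,\m_r)\to K_2(B_r,tB_r)$ are injective.
\item With $A:=R_\m$, the residue map $A\to k$ induces an isomorphism
\[\Ker\big(K_2(A)\to K_2(\Frac A)\big)\cong\Ker\big(K_2(k)\to K_2(L)\big).\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Our two derivations induce derivations $B_r\to B_{r-1}$ and $B_r\to B_{r-1}\otimes_k\Omega^1_k$. Their exterior product is a linear map on $\Omega^2_{B_r}$. Composing it with the de Rham differential gives an additive map
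\[\rho:\Omega^1_{B_r}/dB_r\To B_{r-1}\otimes_k\Omega^1_k,\qquad f\,dg\mapsto f'\,\delta g-g'\,\delta f.\]
For $f\in\m$ and $\nu\in k$ we have
\[\rho(f\,d\nu)=f'\otimes d\nu,\qquad\rho(\nu x_i\,dx_j)=\nu\,(x_i'\,\delta x_j-x_j'\,\delta x_i)-x_ix_j'\otimes d\nu.\]

Since $R_r=k\oplus\m_r$, we have $\Omega^1_{R_r}=\Omega^1_k\oplus\Omega^1_{R_r,\m_r}$. The exact sequence of differentials for $\Q\to k\to R_r$ therefore yields an exact sequence of abelian groups
\[\m_r\otimes_k\Omega^1_k\To\Omega^1_{R_r,\m_r}/d\m_r\To\Omega^1_{R_r/k}/dR_r\To0.\]
By Lemma \ref{lemma_span}, every element $\omega$ of the middle group is the sum of the image of some $\alpha\in\m_r\otimes_k\Omega^1_k$ and the class of a form $\sum_{i<j}\mu_{ij}x_i\,dx_j$, with $\mu_{ij}\in k$.

If $\omega$ vanishes in $\Omega^1_{B_r}/dB_r$, then applying $\rho$ gives $\alpha'+\nabla(\mu)=0$ modulo $t^{r-1}$. Since $\m'$ contains $t^{r-1}L[t]$, it follows that $\nabla(\mu)\in\m'\otimes_k\Omega^1_k$, and so $\mu=0$. Then $\alpha'=0$. Differentiation $\m_r\to B_{r-1}$ is $k$-linear and injective, so $\alpha=0$, and hence $\omega=0$. The assertion about $K_2$ now follows from Theorem \ref{theorem_Bloch}.

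(ii): The map $K_2(R_r)\to K_2(B_r)$ is the direct sum of $K_2(k)\to K_2(L)$ and the injection in (i). The normalisation $B$ of $A$ has $B/\M=L$, and $B\to L$ has a section, so (\ref{eqn_kernels}) is an isomorphism. Since the systems $\{A/\m^r\}_r$ and $\{R_r\}_r$ are pro isomorphic, this identifies $\Ker(K_2(A)\to K_2(B))$ with $\Ker(K_2(k)\to K_2(L))$. Finally, $B$ is a finite product of discrete valuation rings, so $K_2(B)\to K_2(\Frac A)$ is injective by \cite{DennisStein}.
\end{proof}

\section{Counterexamples to Geller's conjecture}
We now verify the criterion for two admissible rings, thereby proving Theorems \ref{theorem_intro_main} and \ref{theorem_intro_fields}, and then turn to mixed characteristic.

\subsection{Sixteen lines}\label{subsection_sixteen}
Let $k$, $\lambda_{ij}$, $L$, and $v_i$ be as in the introduction, so that $L_0=\Q[z]/(z^{16}-2)$. Let $V\subseteq L$ be the span of $v_0,\dots,v_7$.

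Let $\tau:L\to k$ be the coefficient of $z^{15}$ with respect to the basis $1,z,\dots,z^{15}$. For $0\le n\le30$ we have $\tau(z^n)=0$ unless $n=15$. Hence the symmetric form $(u,v)\mapsto\tau(uv)$ is non-degenerate. The families $(z^i)_{0\le i\le7}$ and $(z^{15-i})_{0\le i\le7}$ are dual bases of two complementary Lagrangians, i.e., isotropic subspaces of dimension $8$. Therefore $\tau(v_iv_j)=\lambda_{ij}+\lambda_{ji}=0$, and $V$ is also a Lagrangian.

\begin{lemma}\label{lemma_generic}
The subspace $V$ is exact, $V^2=\Ker\tau$, and $V^j=L$ for all $j\ge3$.
\end{lemma}
\begin{proof}
We first work in $\overline L:=L_0\otimes_\Q\Qbar$, with the form defined by $\tau$. The variety $\Lambda$ of Lagrangians in $\overline L$ has two irreducible components, which are exchanged by any reflection. Call $U\in\Lambda$ {\em good} if the three maps
\begin{equation}\label{eqn_three_maps}
\Sym^2U\To\Ker\tau,\qquad\Sym^3U\To\overline L,\qquad\Sym^3U\To\Ker\tau\otimes U
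\end{equation}
are surjective; that is, if $U^2=\Ker\tau$, $U^3=\overline L$, and $U$ is exact. These are the fibres of maps of vector bundles on $\Lambda$, so the good locus is open.

To find a good Lagrangian, apply Example \ref{example_Mobius} with $E=\F_2^3$ and $\Delta$ the set of all $1+7+7+1=16$ subspaces of $E$. Denote by $U_0\subseteq\Qbar^\Delta$ the resulting eight-dimensional exact subspace. Define
\[\sigma:\Qbar^\Delta\To\Qbar,\qquad\sigma(u):=\sum_{N\in\Delta}c_N\,u(N),\]
where $c_N=1,-1,2,-8$ according as $\dim N=3,2,1,0$. Then $\sigma(y_E)=1$, and $\sigma(y_M)=0$ for $M\ne E$ because
\[1-1=1-3+2=1-7+14-8=0.\]
Hence $U_0^2=\Ker\sigma$, and also $U_0^3=\Qbar^\Delta$.

Choose an isomorphism of algebras $\overline L\cong\Qbar^\Delta$. Since the form defined by $\tau$ is non-degenerate, $\tau$ is, like $\sigma$, a linear combination of the sixteen coordinates in which no coefficient vanishes. So there is a unit $w\in\overline L$ such that $\sigma(u)=\tau(w^2u)$ for all $u$. Then $wU_0$ is a good Lagrangian. Changing the sign of one coordinate of $w$ replaces $wU_0$ by its image under a reflection. Thus the good locus meets both components of $\Lambda$, and is dense.

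The Lagrangians transverse to the span of $z^8,\dots,z^{15}$ form a non-empty open subset of $\Lambda$. They are exactly the subspaces obtained by substituting a skew-symmetric matrix over $\Qbar$ for $(\lambda_{ij})$ in the definition of $V$. So one of these is good. In the bases given by the $v_i$ and the powers of $z$, the matrices of the maps (\ref{eqn_three_maps}) have entries which are polynomials over $\Q$ in the $\lambda_{ij}$, $i<j$. A minor which is non-zero at some point is non-zero at algebraically independent values. Therefore the maps (\ref{eqn_three_maps}) are surjective for $V$ over $k$.

Finally $L=V^3\subseteq VL$, and so $V^j=L$ for all $j\ge3$.
\end{proof}

It follows that
\begin{equation}\label{eqn_ring}
R:=k[v_0t,\dots,v_7t]=k\oplus Vt\oplus(\Ker\tau)\,t^2\oplus t^3L[t]
\end{equation}
is admissible, with $c=3$. To obtain a domain we must also control the extension of residue fields:

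\begin{lemma}\label{lemma_fields}
If $k=\Q(\lambda_{ij})$, then $L$ is a field and $K_2(k)\to K_2(L)$ is injective.
\end{lemma}
\begin{proof}
Here $L_0=\Q(\sqrt[16]2)$ and $L=L_0(\lambda_{ij})$. By Tate's calculation \cite[Thm.~11.6]{Milnor_book}, the common kernel of the tame symbols $K_2(\Q)\to\F_p^\times$, for $p$ odd, has order two. It is generated by $\{-1,-1\}$, which is non-zero in $K_2(\mathbb R)$. The field $L_0$ is unramified at all odd primes and embeds in $\mathbb R$. Hence $K_2(\Q)\to K_2(L_0)$ is injective.

By induction on the number of variables, it now suffices to prove the following: if $F'/F$ is a finite extension in characteristic zero and $K_2(F)\to K_2(F')$ is injective, then so is $K_2(F(T))\to K_2(F'(T))$. As $F[T]\to F'[T]$ is \'etale, an element of the kernel has trivial tame symbol at every closed point of $\mathbb A^1_F$. By Milnor's exact sequence \cite[Thm.~2.3]{Milnor_forms} it comes from $K_2(F)$. The same sequence shows that $K_2(F')\to K_2(F'(T))$ is injective, so the element is zero.
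\end{proof}

We can now prove our main result:

\begin{theorem}[Failure of Geller's conjecture]\label{theorem_sixteen}
Let $R$ be the ring \textup{(\ref{eqn_ring})} and $A:=R_\m$. Then $A$ is a one-dimensional, reduced, Gorenstein local ring of embedding dimension $8$, and
\[\Ker\big(K_2(A)\to K_2(\Frac A)\big)\cong\Ker\big(K_2(k)\to K_2(L)\big).\]
This group vanishes if $k=\Q(\lambda_{ij})$, in which case $A$ is a domain. It also vanishes if $k$ contains a sixteenth root of $2$.
\end{theorem}
\begin{proof}
The subspace $\Ker\tau$ contains no non-zero ideal of $L$, so the conductor of $R$ is $t^3L[t]$. We have
\[\dim_kR/t^3L[t]=1+8+15=\dim_kL[t]/R,\]
which is the numerical criterion for a curve singularity to be Gorenstein.

We apply Proposition \ref{proposition_criterion} with the coordinates $x_i:=v_it$. Then
\[\nabla(\mu)=t\sum_{i<j}\Big(\mu_{ij}\,(v_i\,\delta v_j-v_j\,\delta v_i)-v_iv_j\otimes d\mu_{ij}\Big).\]
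Consider the functional on $L[t]$ which applies $\tau$ to the coefficient of $t$. It vanishes on $\m'$, by (\ref{eqn_ring}). We have $\tau(v_iv_j)=0$, while $\delta v_j=\sum_lz^{15-l}\otimes d\lambda_{jl}$ gives $(\tau\otimes1)(v_i\,\delta v_j)=d\lambda_{ji}$. So if $\nabla(\mu)\in\m'\otimes_k\Omega^1_k$, then
\[0=\sum_{i<j}\mu_{ij}\,(d\lambda_{ji}-d\lambda_{ij})=-2\sum_{i<j}\mu_{ij}\,d\lambda_{ij}.\]
The $d\lambda_{ij}$, $i<j$, are linearly independent in $\Omega^1_k$, because the $\lambda_{ij}$ are algebraically independent over $\Q$. Hence $\mu=0$, and the proposition gives the stated isomorphism.

If $k=\Q(\lambda_{ij})$, then the remaining claims follow from Lemma \ref{lemma_fields}. If $k$ contains a sixteenth root of $2$, then $k\to L$ has a retraction, and so is injective on $K_2$.
\end{proof}

\subsection{One transcendental element}
The previous example has one linear condition $\tau$ and many independent parameters. To manage with a single parameter we use many linear conditions instead, namely two for each pair of coordinates. Let $k$ be a field of characteristic zero and $\lambda\in k$ an element which is transcendental over $\Q$.

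Put $E:=\F_2^{25}$ and fix a total order on the set $E$. Let $I$ be the set of triples $\alpha=(a,b,\varepsilon)$, where $a<b$ are elements of $E$ and $\varepsilon\in\{0,1\}$.

\begin{lemma}\label{lemma_packing}
There are six-dimensional subspaces $S_\alpha\subseteq E$, for $\alpha\in I$, such that $a,b\in S_{(a,b,\varepsilon)}$ and such that $\dim(S_\alpha\cap S_\beta)\le4$ whenever $\alpha\ne\beta$.
\end{lemma}
\begin{proof}
We choose the subspaces one at a time. The number of six-dimensional subspaces containing two given vectors is at least the number of four-dimensional subspaces of $\F_2^{23}$, which is at least $2^{4\cdot19}=2^{76}$. Fewer than $2^{50}$ subspaces have already been chosen. Each has fewer than $2^6$ hyperplanes, and each of these lies in fewer than $2^{20}$ six-dimensional subspaces. So fewer than $2^{76}$ candidates are excluded.
\end{proof}

Let $\Delta$ be the set of subspaces of $E$ contained in some $S_\alpha$. Put $L_0:=\Q^\Delta$ and $L:=k^\Delta$, and let $y_M$, $y_a$, and $V$ be as in Example \ref{example_Mobius}. Let $\sigma_\alpha:L\to k$ be the coefficient of $y_{S_\alpha}$ with respect to the basis $(y_M)_{M\in\Delta}$. These functionals are defined over $\Q$, and
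\[V^5=\bigcap_{\alpha\in I}\Ker\sigma_\alpha,\qquad V^j=L\quad(j\ge6).\]

\begin{lemma}\label{lemma_perturbation}
There are elements $q_c\in L$, for $c\in E$, such that for all $\alpha=(a,b,\varepsilon)\in I$ and $c,c'\in E$ we have
\begin{equation}\label{eqn_q}
\sigma_\alpha(q_c\,y_{c'})=\begin{cases}\lambda^\varepsilon&\text{if }(c,c')=(a,b),\\-\lambda^\varepsilon&\text{if }(c,c')=(b,a),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Fix $\alpha\in I$ and write $S=S_\alpha$. For each linear form $\chi:S\to\F_2$, put $u_\chi:=y_S-2y_{\Ker\chi}$ if $\chi\ne0$, and $u_0:=y_S$.

If $c\in S$, then $\sigma_\alpha(u_\chi y_c)=(-1)^{\chi(c)}$, and $\sigma_\beta(u_\chi y_c)=0$ for $\beta\ne\alpha$. If $c\notin S$, then $u_\chi y_c=0$. Indeed, by Lemma \ref{lemma_packing} a hyperplane of $S$ lies in no other $S_\beta$, so neither $S+\sm c$ nor $\Ker\chi+\sm c$ belongs to $\Delta$.

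For $s\in S$, set $p_{\alpha,s}:=2^{-6}\sum_\chi(-1)^{\chi(s)}u_\chi$. By orthogonality of characters, $\sigma_\beta(p_{\alpha,s}\,y_c)$ equals $1$ if $(\beta,c)=(\alpha,s)$, and equals $0$ otherwise. So we may take
\[q_c:=\sum_{\varepsilon\in\{0,1\}}\lambda^\varepsilon\Big(\sum_{b>c}p_{(c,b,\varepsilon),b}-\sum_{a<c}p_{(a,c,\varepsilon),a}\Big).\qedhere\]
\end{proof}

\begin{theorem}[Geller's conjecture over a field]\label{theorem_fields}
For a field $k$ of characteristic zero, the following are equivalent:
\begin{enumerate}
\item $k$ is algebraic over $\Q$.
\item If $A$ is the local ring at a closed point of a reduced $k$-curve, and if the map $K_2(A)\to K_2(\Frac A)$ is injective, then $A$ is regular.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{proposition_algebraic} shows that (i) implies (ii). Suppose conversely that $\lambda\in k$ is transcendental. With the notation above, define
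\[x_a:=y_at+q_at^4\quad(a\in E),\qquad R:=k\oplus\bigoplus_{a\in E}kx_a\oplus\bigoplus_{j\ge2}V^jt^j\subseteq L[t].\]

We first check that $R$ is a ring. It contains $t^6L[t]$. For $j\ge2$ we have $x_aV^jt^j\subseteq V^{j+1}t^{j+1}+t^6L[t]$. Moreover
\[x_ax_b=y_ay_b\,t^2+(q_ay_b+q_by_a)\,t^5+q_aq_b\,t^8,\]
and the coefficient of $t^5$ is killed by every $\sigma_\alpha$, by (\ref{eqn_q}), so it lies in $V^5$. Thus $R$ is a $k$-subalgebra of $L[t]$. Its associated graded ring is $\bigoplus_jV^jt^j$, and so it is admissible with coordinates $(x_a)_{a\in E}$.

Now let $\mu=(\mu_{ab})_{a<b}$ satisfy $\nabla(\mu)\in\m'\otimes_k\Omega^1_k$. Since $x_a'=y_a+4q_at^3$ and $\delta x_a=t^4\,\delta q_a$, the coefficient of $t^4$ in $\nabla(\mu)$ is
\[\sum_{a<b}\Big(\mu_{ab}\,(y_a\,\delta q_b-y_b\,\delta q_a)-(4q_by_a+q_ay_b)\otimes d\mu_{ab}\Big).\]
The coefficient of $t^4$ in any element of $\m'$ lies in $V^5$, so this expression is killed by $\sigma_\alpha\otimes1$ for each $\alpha=(a,b,\varepsilon)$. As $\sigma_\alpha$ and the $y_c$ are defined over $\Q$, we have $(\sigma_\alpha\otimes1)(y_{c'}\,\delta q_c)=d\big(\sigma_\alpha(q_cy_{c'})\big)$. By (\ref{eqn_q}), only the summand indexed by $(a,b)$ contributes, and we obtain
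\[-2\mu_{ab}\,d(\lambda^\varepsilon)+3\lambda^\varepsilon\,d\mu_{ab}=0.\]
Taking $\varepsilon=0$ gives $d\mu_{ab}=0$. Taking $\varepsilon=1$ then gives $\mu_{ab}\,d\lambda=0$, and so $\mu_{ab}=0$.

The map $k\to L=k^\Delta$ has a retraction, so Proposition \ref{proposition_criterion} shows that $K_2(A)\to K_2(\Frac A)$ is injective for $A:=R_\m$. This ring has embedding dimension $2^{25}$, and therefore (ii) fails.
\end{proof}

\subsection{Mixed characteristic}
In mixed characteristic Theorem \ref{theorem_Bloch} is not available, and we use Dennis--Stein symbols instead; see \cite[III.5.11]{Weibel}. In this subsection $\sm{a,b}\in K_2(C)$ denotes the symbol attached to elements $a,b$ of a ring $C$ for which $1-ab$ is a unit. Written additively, the symbols satisfy
\[\sm{a,b}=-\sm{b,a},\qquad\sm{a,b}+\sm{a,c}=\sm{a,b+c-abc},\qquad\sm{a,bc}=\sm{ab,c}+\sm{ac,b}.\]
The last relation implies that $\sm{a,1}=0$ and $\sm{a,b^n}=n\sm{ab^{n-1},b}$ for $n\ge1$. If $C$ is local and $J$ is a proper ideal, then the kernel of $K_2(C)\to K_2(C/J)$ is generated by the symbols $\sm{a,b}$ with $a\in J$ and $b\in C$.

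Let $p$ be an odd prime, $\roi:=W(\F_{p^2})$, and $A:=\Z_p+p\roi$. Choose an integer $u$ which is not a square modulo $p$, and put $x:=p\sqrt u$. Then $A=\Z_p\oplus\Z_px$, with $x^2=up^2$.

\begin{lemma}\label{lemma_mixed}
$K_2(A/p^j\roi)=0$ for all $j\ge1$.
\end{lemma}
\begin{proof}
For $j=1$ the ring is $\F_p$. Assume the claim for $j$, and put $C:=A/p^{j+1}\roi$, with maximal ideal $\mathfrak n$. The ideal $J:=p^j\roi/p^{j+1}\roi$ is killed by $\mathfrak n$, and $K_2(C)$ is generated by the symbols $\sm{a,b}$ with $a\in J$ and $b\in C$.

Let $a\in J$, $b\in C$, and $c\in\mathfrak n$. Since $ac=0$, we have $\sm{a,b+c}=\sm{a,b}+\sm{a,c}$. For the same reason $\sm{a,c}$ is additive in $a$, and so is killed by $p$. In particular $\sm{a,a}$ is killed by both $2$ and $p$, and is therefore zero. For any integer $n\ge1$ it follows that
\[\sm{a,n}=\sm{a,n}+\sm{a,1}=\sm{a,n+1-na}=\sm{a,n+1}.\]
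Hence $\sm{a,n}=0$ for all $n\ge1$, and in particular $\sm{a,p}=0$.

The additive group of $C$ is generated by $1$ and $x$, and that of $J$ by $p^j$ and $p^{j-1}x$. So $K_2(C)$ is generated by $\sm{p^j,x}$ and $\sm{p^{j-1}x,x}$. The first of these equals $-j\sm{p^{j-1}x,p}=0$. The second is $\sm{x,x}=0$ if $j=1$. If $j\ge2$, then it is killed by $p$ and satisfies
\[2\sm{p^{j-1}x,x}=\sm{p^{j-1},x^2}=-\sm{up^2,p^{j-1}}=-(j-1)\sm{up^j,p}=0,\]
so again it is zero.
\end{proof}

\begin{theorem}[Failure in mixed characteristic]\label{theorem_mixed}
The one-dimensional local domain $A=\Z_p+p\roi$ is not regular, but $K_2(A)\to K_2(\Frac A)$ is injective.
\end{theorem}
\begin{proof}
The normalisation of $A$ is $\roi\ne A$, so $A$ is not regular. We use two results about reduced $\Z_p$-algebras which are finite free as $\Z_p$-modules. Firstly, by \cite[Thm.~0.6]{Morrow_one_dim}, the group $K_2(A;\widehat\Z)$ is a finite $p$-group, hence equal to $K_2(A;\Z_p)$, and the map
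\[K_2(A)\To K_2(A;\widehat\Z)\oplus K_2(\roi)\]
is injective. Secondly, by \cite[Thm.~C]{HesselholtMadsen}, we have $K(A;\Z_p)\simeq\operatorname{holim}_rK(A/p^rA;\Z_p)$.

The $K$-groups of a finite ring are finite in positive degrees, and the chains of ideals $p^rA$ and $p^r\roi$ are cofinal. So the second result and Lemma \ref{lemma_mixed} give
\[K_2(A;\Z_p)=\varprojlim_r\big(K_2(A/p^r\roi)\otimes\Z_p\big)=0.\]
By the first result $K_2(A)$ now injects into $K_2(\roi)$, which injects into $K_2(\Frac A)$ by \cite{DennisStein}.
\end{proof}

\section{Applications of Theorem \ref{theorem_sixteen}}
We end with two consequences of the calculation made for the sixteen lines. The notation is that of Section \ref{subsection_sixteen}. Recall that the proof of Theorem \ref{theorem_sixteen} verified the hypothesis of Proposition \ref{proposition_criterion} for the ring (\ref{eqn_ring}), with $c=3$.

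\subsection{The Artinian form of the conjecture}
Following the treatment of Berger's conjecture in \cite{CGW}, Krishna \cite{Krishna} proposed an Artinian version of Geller's conjecture: a subalgebra of a finite-dimensional principal ideal algebra should itself be a principal ideal algebra whenever the inclusion is injective on $K_2$. This fails as well, even over $\mathbb C$:

\begin{corollary}
There is a $24$-dimensional, local subalgebra $C$ of $B:=(\mathbb C[t]/(t^3))^{16}$, of embedding dimension $8$, such that $K_2(C)\to K_2(B)$ is injective.
\end{corollary}
\begin{proof}
Take $k=\mathbb C$ and $C:=R/t^3L[t]\subseteq L[t]/(t^3)\cong B$. The map on $K_2$ is the direct sum of the split injection $K_2(\mathbb C)\to K_2(\mathbb C^{16})$ and the injection given by Proposition \ref{proposition_criterion}(i) for $r=3$.
\end{proof}

\subsection{Torsion in differential forms}
The following corollary explains the difference between the conjectures of Berger and Geller: the torsion in the relative differentials does not lift to torsion in the absolute differentials.

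\begin{corollary}\label{corollary_forms}
For the Gorenstein ring $A$ of Theorem \ref{theorem_sixteen}, the module $\Omega^1_{A/k}$ has non-zero torsion, but $\Omega^1_{A/\Q}$ is torsion-free.
\end{corollary}
\begin{proof}
The form $x_0\,dx_1-x_1\,dx_0$ vanishes in $\Omega^1_{L[t]/k}$, and so is torsion in $\Omega^1_{A/k}$. It is non-zero, since it is already non-zero in $\Omega^1_{(A/\m^2)/k}$.

For the second claim it suffices to show that the map of graded modules $\Omega^1_R\to\Omega^1_{L[t]}$ is injective, as the target is a free $L[t]$-module. In degree zero this is the injection $\Omega^1_k\to L\otimes_k\Omega^1_k$. Let $\omega$ be an element of the kernel of degree $j>0$. For $r>\max\{j,2\}$, the map $\Omega^1_R\to\Omega^1_{R_r}$ is an isomorphism in degree $j$. So Proposition \ref{proposition_criterion}(i) shows that $\omega=df$ for some $f\in R$ of degree $j$. Contracting the image of $\omega$ in $\Omega^1_{L[t]}$ with $t\,\partial/\partial t$ gives $jf=0$, and hence $\omega=0$.
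\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Berger}
{\sc Berger, R.} Differentialmoduln eindimensionaler lokaler Ringe. {\em Math. Z. 81} (1963), 326--354.

\bibitem{Bloch}
{\sc Bloch, S.} $K_2$ of Artinian $\Q$-algebras, with application to algebraic cycles. {\em Comm. Algebra 3} (1975), 405--428.

\bibitem{CGW}
{\sc Corti\~nas, G., Geller, S., and Weibel, C.} The Artinian Berger conjecture. {\em Math. Z. 228} (1998), 569--588.

\bibitem{DennisStein}
{\sc Dennis, R.~K., and Stein, M.~R.} $K_2$ of discrete valuation rings. {\em Adv. Math. 18} (1975), 182--238.

\bibitem{EisenbudPopescu}
{\sc Eisenbud, D., and Popescu, S.} The projective geometry of the Gale transform. {\em J. Algebra 230} (2000), 127--173.

\bibitem{Gao}
{\sc Gao, Y.} Counterexamples to Berger's conjecture and its Artinian analogue. arXiv:2612.33754 (2026).

\bibitem{Geller}
{\sc Geller, S.} A note on injectivity of lower $K$-groups for integral domains. In {\em Applications of algebraic $K$-theory to algebraic geometry and number theory}, Contemp. Math. 55. Amer. Math. Soc., 1986, pp.~437--447.

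\bibitem{Goodwillie}
{\sc Goodwillie, T.} Relative algebraic $K$-theory and cyclic homology. {\em Ann. of Math. 124} (1986), 347--402.

\bibitem{HesselholtMadsen}
{\sc Hesselholt, L., and Madsen, I.} On the $K$-theory of finite algebras over Witt vectors of perfect fields. {\em Topology 36} (1997), 29--101.

\bibitem{KST}
{\sc Kerz, M., Strunk, F., and Tamme, G.} Algebraic $K$-theory and descent for blow-ups. {\em Invent. Math. 211} (2018), 523--577.

\bibitem{Krishna}
{\sc Krishna, A.} On $K_2$ of one-dimensional local rings. {\em $K$-Theory 35} (2005), 139--158.

\bibitem{MaazenStienstra}
{\sc Maazen, H., and Stienstra, J.} A presentation for $K_2$ of split radical pairs. {\em J. Pure Appl. Algebra 10} (1978), 271--294.

\bibitem{MaenoNumata}
{\sc Maeno, T., and Numata, Y.} Sperner property and finite-dimensional Gorenstein algebras associated to matroids. arXiv:1107.5094 (2011).

\bibitem{Milnor_forms}
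{\sc Milnor, J.} Algebraic $K$-theory and quadratic forms. {\em Invent. Math. 9} (1970), 318--344.

\bibitem{Milnor_book}
{\sc Milnor, J.} {\em Introduction to algebraic $K$-theory}. Ann. of Math. Studies 72. Princeton University Press, 1971.

\bibitem{Morrow_one_dim}
{\sc Morrow, M.} $K$-theory of one-dimensional rings via pro-excision. {\em J. Inst. Math. Jussieu 13} (2014), 225--272. Numbering as in arXiv:1211.1533.

\bibitem{Morrow_cdh}
{\sc Morrow, M.} Pro cdh-descent for cyclic homology and $K$-theory. {\em J. Inst. Math. Jussieu 15} (2016), 539--567. Numbering as in arXiv:1211.1813.

\bibitem{Roberts}
{\sc Roberts, L.} $SK_1$ of $n$ lines in the plane. {\em Trans. Amer. Math. Soc. 222} (1976), 353--365.

\bibitem{Stevens}
{\sc Stevens, J.} Non-smoothable curve singularities. arXiv:2504.00854 (2025).

\bibitem{Weibel}
{\sc Weibel, C.} {\em The $K$-book: an introduction to algebraic $K$-theory}. Grad. Stud. Math. 145. Amer. Math. Soc., 2013.

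\end{thebibliography}
\end{document}
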